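\documentclass[aps,prd,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sech}{\mathrm{sech}}
\newcommand{\csch}{\mathrm{csch}}
\newcommand{\tr}{\tilde r}
\newcommand{\tU}{\tilde U}
\newcommand{\tG}{\tilde G}
\newcommand{\tv}{\tilde v}
\newcommand{\tP}{\tilde P}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tphi}{\tilde\phi}

\begin{document}

\title{An exact duality between loop quantum cosmology and Randall-Sundrum braneworlds for arbitrary scalar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaling solutions of loop quantum cosmology are known to be dual to those of the Randall-Sundrum braneworld. We show that the two spatially flat theories are dual as complete dynamical systems. A canonical transformation, acting on the energy density and the potential by the same fractional linear map, relates all solutions for any number of scalar fields and any brane potential above minus twice the tension. The big bang on the brane is mapped to the loop quantum bounce. For a single field, all but at most two big bang solutions are regularized in this way. We classify the dualities that act separately on the density and the field, for all modified Friedmann equations, and find that ours is the only one between the two theories that matches their low energy regimes. In contrast, the known scale factor duality relates only finitely many orbits through a generic field value. Finally, we construct a unitary map that takes the difference equation of loop quantum cosmology to a Wheeler-DeWitt equation for the brane, in which the volume is continuous.
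\end{abstract}

\maketitle

\section{Introduction}

The Friedmann equation describes the expansion of the Universe well over the range of densities in which it has been tested. Near the initial singularity it is expected to fail, and different approaches to quantum gravity propose different corrections. In the Randall-Sundrum (RS) scenario \cite{rs} matter is confined to a brane of tension $\sigma$ in a five dimensional anti-de Sitter bulk. The junction conditions then give $H^2\propto\rho(1+\rho/2\sigma)$ \cite{bdel}. The expansion is faster than in general relativity and the big bang remains.

In loop quantum cosmology (LQC) the correction comes from the discreteness of quantum geometry. The Wheeler-DeWitt equation is replaced by a difference equation in the volume, whose effective dynamics obeys $H^2\propto\rho(1-\rho/\rho_c)$ \cite{aps,acs}. The density is bounded by $\rho_c$ and the big bang is replaced by a bounce.

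Singh \cite{singh} showed that the scaling solutions of these two theories are dual. His construction uses the scale factor duality of Copeland, Lee, Lidsey and Mizuno \cite{cllm}, who had found the same relation between the RS model and the braneworld with a timelike extra dimension \cite{ss}. He suggested that the duality could be used to continue brane solutions through the singularity, to obtain a Dirac quantization of the brane, and to connect LQC with other modified Friedmann equations.

These applications need a map between whole spaces of solutions, and the correspondences that we know of do not provide one. Scale factor dualities \cite{lidsey,calcagni} and form-invariance transformations \cite{form} start from one solution and construct another, in general with a potential that depends on the solution chosen. The correspondence of Ref. \cite{clm} matches a given expansion history on the brane to a model with inverse volume corrections. More recent work reproduces the LQC Friedmann equation itself in other settings, such as a holographic brane \cite{silva} or a cuscuton theory \cite{ag}, and does not relate it to the RS equation.

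Our aim is to construct the missing map. With $\rho_c=2\sigma$ and a single field it reads
\be\label{intro}
\tilde\rho=\frac{\rho}{1-\rho/\rho_c},\quad
\tilde V=\frac{V}{1-V/\rho_c},\quad
\frac{d\tphi}{d\phi}=\sqrt{1-\frac{V}{\rho_c}},
\ee
together with $\tilde a^3=a^3\sqrt{1-\rho/\rho_c}$ and a change of time. Here and below a tilde marks the dual model. The dual potential depends only on the original potential, and every solution is mapped to a solution.

In Sec. II we write both theories in a common Hamiltonian form. In Sec. III we derive the duality for any number of fields and apply it to the brane singularity. In Sec. IV we return to the scaling solutions, prove that the earlier duality cannot be extended to all solutions, and determine which Friedmann equations are dual in the new sense. The quantum theory is treated in Sec. V. We summarize the results and their limits in Sec. VI.

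\section{Effective dynamics in loop quantum cosmology and on the brane}

We consider a spatially flat Universe containing $d$ scalar fields $\phi^I$. They take values in a manifold $M$ with Riemannian metric $G_{IJ}$ and have a smooth potential $V$. The bulk of the braneworld is taken to be exactly anti-de Sitter, so that there is no dark radiation. A cosmological constant can be included in $V$. Both Friedmann equations have the form
\be\label{fried}
H^2=\frac{\kappa\rho_*}{3}\,P(r),\qquad r=\frac{\rho}{\rho_*},
\ee
with $\kappa=8\pi G_N$. In LQC $\rho_*=\rho_c$ and $P=r(1-r)$. On the brane $\rho_*=2\sigma$ and $\tP=\tr(1+\tr)$, and we work on the usual branch $\tr\geq0$.

We set $\hbar=1$ and $U=V/\rho_*$. Time is measured in units of $(3\kappa\rho_*)^{-1/2}$, the fields in units of $(3\kappa/2)^{-1/2}$, and the volume $v\propto a^3$ of a comoving cell in units of $(3\kappa/4\rho_*)^{1/2}$. Each theory is expressed in its own units, so no relation between $\rho_c$ and $\sigma$ is needed. With $\theta=\dot v/v=3H$ the field equations become
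\be\label{eom}
\theta^2=P(r),\quad r=|\dot\phi|_G^2+U,\quad
\frac{D\dot\phi}{dt}+\theta\dot\phi+\frac12\nabla U=0 .
\ee

Let $\{b,v\}=1$ and $\{\phi^I,p_J\}=\delta^I_J$. These equations follow from the Hamiltonian ${\cal H}=C/2v$ with the constraint
\be\label{C}
C=|p|_G^2+v^2\,[\,U(\phi)-F(b)\,]=0 ,
\ee
where $|p|^2_G=G^{IJ}p_Ip_J$. Indeed, on the constraint surface Hamilton's equations give $p_I=vG_{IJ}\dot\phi^J$, the Klein-Gordon equation in (\ref{eom}), and
\be\label{ham}
r=F(b),\qquad \theta=\tfrac12F'(b),\qquad \dot b=-(r-U).
\ee
The Friedmann equation holds if $F'^2=4P(F)$. For our two theories, writing $B$ for the brane variable,
\be
F=\sin^2b,\qquad \tilde F=\sinh^2B .
\ee

In LQC $b$ is defined modulo $\pi$ and the bounce occurs at $b=\pi/2$. On the brane $B$ ranges over the real line, with the big bang at $B=+\infty$ and the big crunch at $B=-\infty$. The variable $B$ was used to find exact brane solutions in Ref. \cite{hl}. A constraint of this hyperbolic form was derived from the five dimensional action in Ref. \cite{bnt}; see also Ref. \cite{soni}.

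For a single field we shall also use the equation of the orbits in the $(\phi,r)$ plane. We allow a kinetic term $\epsilon\dot\phi^2$, where $\epsilon=1$ for an ordinary field and $\epsilon=-1$ for a phantom. From $\dot r=-2\epsilon\theta\dot\phi^2$ we get
\be\label{orbit}
\epsilon\left(\frac{dr}{d\phi}\right)^2=4P(r)\,[\,r-U(\phi)\,].
\ee

\section{Scalar field dynamics and the exact duality}

Away from the bounce we can take $-\pi/2<b<\pi/2$. The constraint then implies $U\leq r<1$, so the fields lie in the region where $U<1$. Define
\be\label{map}
\sinh B=\tan b,\qquad \tv=v\cos b ,
\ee
and leave $\phi^I$ and $p_I$ unchanged. Then $\cosh B=1/\cos b$ and $dB=db/\cos b$, so that $\tv\,dB=v\,db$. The transformation is therefore canonical, and it is a diffeomorphism onto the brane phase space $\tv>0$, $B\in\mathbb R$.

On the region $U<1$ we introduce a new potential and a new field space metric,
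\be\label{dual}
\tU=\frac{U}{1-U},\qquad \tG_{IJ}=(1-U)\,G_{IJ}.
\ee
Since $v=\tv\cosh B$ and $v\sin b=\tv\sinh B$,
\begin{align}
v^2(U-\sin^2b)&=\tv^2\,(U\cosh^2B-\sinh^2B)\nonumber\\
&=(1-U)\,\tv^2\,(\tU-\sinh^2B).
\end{align}
We also have $|p|_G^2=(1-U)|p|^2_{\tG}$. Adding the two identities gives
\be\label{CC}
C=(1-U)\,\tilde C ,
\ee
where $\tilde C$ is the RS constraint for the model $(\tG,\tU)$.

The two constraint surfaces thus coincide. The Hamiltonians are related by ${\cal H}=(1-U)\cos b\,\tilde{\cal H}$, so on the constraint surface their vector fields differ by the same positive factor. They have the same oriented orbits, and
\be\label{dict}
\begin{aligned}
\tr&=\frac{r}{1-r}, & \tv&=v\sqrt{1-r},\\
\tilde\theta&=\frac{\theta}{(1-r)^{3/2}}, & d\tilde t&=(1-U)\sqrt{1-r}\,dt .
\end{aligned}
\ee
Eq. (\ref{dual}) is inverted by $U=\tU/(1+\tU)$ and $G=(1+\tU)\tG$ whenever $\tU>-1$. We have obtained our main result.

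{\it For any number of fields, any field space metric and any potential, eqs. (\ref{map}) and (\ref{dual}) map the solutions of LQC, cut at their bounces, one-to-one onto the solutions of an RS cosmology. Every RS model with $\tilde V>-2\sigma$ arises in this way.}

No scaling, slow roll or monotonicity assumption was made. Oscillating fields and recollapse at $r=0$ are included. The duality tends to the identity when $r$ and $|U|$ are small. As a check, a massless field in LQC has $v=v_0(1+t^2)^{1/2}$ and $r=(1+t^2)^{-1}$. For $t>0$ eq. (\ref{dict}) gives $\tv=v_0t$ and $\tilde t=(1+t^2)^{1/2}-1$. Hence $\tv^2=v_0^2(\tilde t^2+2\tilde t)$, which is the RS solution for stiff matter.

For one field the canonically normalized brane field is given by $d\tphi=\sqrt{1-U}\,d\phi$. Some elementary dual pairs, with $k>0$ a constant, are
\be
\begin{array}{c|c|c}
U & \tU & \text{fields}\\ \hline
\tanh^2k\phi & \tan^2k\tphi & \sin k\tphi=\tanh k\phi\\[2pt]
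k^2\phi^2/(1+k^2\phi^2) & \sinh^2k\tphi & \sinh k\tphi=k\phi\\[2pt]
1/(1+e^{2k\phi}) & \csch^2k\tphi & \sinh k\tphi=e^{k\phi}
\end{array}
\ee
In these examples a plateau at the critical density in LQC becomes a steep wall on the brane.

Since the flows are conjugate up to a change of time, the two theories have the same invariant sets, separatrices and basins of attraction away from the bounce. Moreover,
\be\label{efold}
\ln\tilde a=\ln a+\tfrac16\ln(1-r),
\ee
and surfaces of constant density are mapped to surfaces of constant density. The difference in $\ln a$ between two solutions at equal density is therefore exactly invariant. In the separate universe approach this difference is the curvature perturbation $\zeta$ \cite{wmll}. Within that approach the nonlinear evolution of $\zeta$, including its sourcing by entropy modes, is the same in the two theories.

Let us now turn to the singularity, assuming $\tU>-1$ on all of $M$. We say that a brane solution has a big bang if $B\to+\infty$ towards the past. We call the big bang regular if the dual solution reaches $b=\pi/2$ in finite time $t$, at a point $\phi_0$ of $M$. Then $\dot b=U(\phi_0)-1<0$, so the dual solution passes smoothly through a bounce.

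Suppose that $\tG$ is complete and that $\tU$ stays bounded above as $B\to\infty$. Then $U\leq1-2\eta$ along the solution for some $\eta>0$. Once $r\geq1-\eta$ we have $-\dot b=r-U\geq\eta$, so the remaining interval of $t$ is finite. The length of the path in field space obeys
\be
|d\phi|_{\tG}=\left(\frac{1-U}{r-U}\right)^{1/2}|db|\leq\sqrt2\,|db| ,
\ee
where we used $1-r\leq r-U$. By completeness the fields converge to a point $\phi_0$. Since $|\theta|\leq1/2$, the volume $v$ has a finite positive limit, and the constraint then bounds $p$. The LQC solution stays in a compact set and extends through $b=\pi/2$. Thus the big bang is regular.

At the bounce the constraint gives $v=|p|_{\tG}$. Regular big bangs are therefore labelled one-to-one by the data $(\phi_0,p)$ with $p\neq0$, and so are regular big crunches. The LQC flow joins each crunch to the bang with the same data. Placing the bounce at $t=\tilde t=0$, we have $\cos b=(1-U(\phi_0))\,t+O(t^2)$. Eq. (\ref{dict}) then yields
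\be
\tv\simeq|p|_{\tG}\,(2\tilde t)^{1/2},\qquad \tr\simeq\frac{1}{2\tilde t}.
\ee
This is a kinetic dominated singularity with $\tilde a\propto\tilde t^{1/6}$, at which the fields are finite.

For a single field we can drop the assumption that $\tU$ is bounded. Let $\tphi$ range over the real line, and follow a big bang solution backwards in time in the region $B>0$. At a zero of $\dot\phi$ we must have $U'\neq0$, since otherwise uniqueness would make $\phi$ and $b$ constant. The zeros are therefore isolated turning points, and $r$ increases strictly.

We first show that there are finitely many turning points. Suppose there were infinitely many, at $\phi_1,\phi_2,\dots$, with densities $r_1<r_2<\dots$ and $U(\phi_j)=r_j$. Between $\phi_j$ and $\phi_{j+1}$ we have $U\leq r_{j+1}<U(\phi_{j+2})$. Hence $\phi_{j+2}$ lies beyond $\phi_j$, and each swing covers the previous one. Every swing after the third turning point crosses the interval between $\phi_1$ and $\phi_2$, on which $U\leq r_2$, with $r\geq r_3$. Since $|db/d\phi|=\sqrt{r-U}$, each such swing increases $b$ by at least $\sqrt{r_3-r_2}\,|\phi_2-\phi_1|$. This contradicts $b<\pi/2$.

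The field is thus eventually monotonic. If $\tphi$ has a finite limit, $\tU$ is bounded and the big bang is regular. Otherwise $\tphi\to\pm\infty$. Consider two big bang solutions with $\tphi\to+\infty$. For all sufficiently large $\tphi$ they are graphs $b_1(\phi)$ and $b_2(\phi)$, with values in $(0,\pi/2)$, which solve
\be
\frac{db}{d\phi}=\sqrt{\sin^2b-U(\phi)} .
\ee
The right side increases with $b$. If $b_2>b_1$ at one point, the difference cannot decrease afterwards, which is impossible because both tend to $\pi/2$. So $b_1=b_2$, and the solutions agree up to a time translation and a rescaling of $a$. The same argument applies to $\tphi\to-\infty$.

{\it For any smooth brane potential $\tilde V>-2\sigma$ on the real line, all but at most two big bang solutions are regular, counted up to time translation and rescaling of $a$. Each regular one has a unique continuation through the singularity under the LQC flow.}

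The number two cannot be lowered. For $\tU=\sinh^2k\tphi-k^2$ with $0<k<1$, eqs. (\ref{eom}) and (\ref{ham}) are solved by $B=-k^2\tilde t$ and $\tphi=\pm B/k$. In both solutions the density and the field diverge in the past.

Kinetic domination on the brane has been found before by dynamical systems methods, for potentials with a bounded logarithmic slope \cite{coley}. Other prescriptions for crossing a singularity are given in Refs. \cite{gerhardt,sloan}. The present one resembles Moser's regularization of the Kepler problem \cite{moser}, in which momentum space is compactified and time is rescaled so that collisions become regular points. The curvature of the brane still diverges, but the flow in the LQC variables is smooth.

\section{Scaling solutions and the classification of dualities}

The scalar field scaling solutions of Refs. \cite{singh,cllm} are, in our units,
\be\label{scal}
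\begin{aligned}
U&=(1-k^2)\,\sech^2k\phi, & r&=\sech^2k\phi,\\
\tU&=(1-k^2)\,\csch^2k\phi, & \tr&=\csch^2k\phi ,
\end{aligned}
\ee
as can be checked in eq. (\ref{orbit}). At equal $\phi$ they satisfy $(1-r)(1+\tr)=1$, which is the density map in eq. (\ref{dict}). The earlier duality completes this relation by keeping the field fixed and exchanging the scale factor with a function of the density. We now show that this completion cannot work for general solutions.

The relevant functions are $h=r/(1-r)$ and $\tilde h=\tr/(1+\tr)$. Let $q=h'/2h$ and $\tilde q=\tilde h'/2\tilde h$, where a prime denotes $d/d\phi$ along an orbit. Eq. (\ref{orbit}) with $\epsilon=1$ becomes
\be
\begin{aligned}
q^2&=Q\equiv(1+h)(1-U-U/h),\\
\tilde q^2&=\tQ\equiv(1-\tilde h)(1+\tU-\tU/\tilde h).
\end{aligned}
\ee
The field equations also give $q\,v'/v=-1$. The scale factor duality sets $\tphi=\phi$ and takes $\tilde h$ proportional to a power of $v$. It therefore implies $q\tilde q=c$ for a fixed constant $c\neq0$, and so $Q\tQ=c^2$.

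Fix any two potentials $U$ and $\tU$. Differentiating $\ln Q\tQ$ along a pair of dual orbits and multiplying by $Q$, we find
\be\label{E}
E\equiv Q_{,\phi}+2q\,hQ_{,h}+\frac{2qQ}{c}\,\tilde h\tQ_{,\tilde h}+\frac{Q^2}{c^2}\,\tQ_{,\phi}=0 .
\ee
Choose a field value at which $U'\neq0$ and $U\neq0,1$. There the relations $q^2=Q$ and $Q\tQ=c^2$ define $q$ and $\tilde h$, and hence $E$, as algebraic functions of $h$.

Continue any branch of $E$ to the point $h_0=U/(1-U)$, where $Q$ vanishes. Then $\tQ=c^2/Q$ diverges. This requires either $\tilde h\to\infty$ with $\tQ\sim-(1+\tU)\tilde h$, or $\tilde h\to0$ with $\tQ\sim-\tU/\tilde h$. In both cases $\tilde h\tQ_{,\tilde h}$ and $\tQ_{,\phi}$ are $O(1/Q)$. The last three terms in eq. (\ref{E}) therefore tend to zero, and
\be
E\to-U'\,\frac{(1+h_0)^2}{h_0}\neq0 .
\ee
No branch of $E$ vanishes identically, so $E$ has finitely many zeros. An orbit through the chosen field value is fixed by $h$ and a sign.

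{\it For a fixed pair of potentials, the scale factor duality relates at most finitely many orbits through any field value at which $U'\neq0$ and $U\neq0,1$.}

We next ask which dualities do act on all solutions. Consider two single field models with arbitrary Friedmann functions $P$ and $\tP$, either of which may contain a phantom. Some restriction on the map is needed, since any two flows are locally equivalent away from their fixed points. We require that the dual density depend only on the density and the dual field only on the field,
\be
\tr=R(r),\qquad \tphi=\Phi(\phi),
\ee
with $R'$ and $\Phi'$ nonzero. We call this a point duality if it takes all orbits to orbits, in some rectangle of the $(\phi,r)$ plane on which $P>0$ and $\epsilon(r-U)>0$. We assume only that $U$ is not constant on this rectangle.

An orbit passes through every point of the rectangle. Comparing eq. (\ref{orbit}) for the two models therefore gives the identity
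\be\label{fun}
R(r)-W(\phi)=f(r)\,g(\phi)\,[\,r-U(\phi)\,],
\ee
where $W=\tU(\Phi)$, and the functions $f=R'^2P/\tP(R)$ and $g=\epsilon\tilde\epsilon/\Phi'^2$ are nowhere zero. Take two field values with $U_1\neq U_2$ and divide:
\be\label{cross}
\frac{R(r)-W_1}{R(r)-W_2}=\frac{g_1}{g_2}\,\frac{r-U_1}{r-U_2}.
\ee
The right side is not constant, so $W_1\neq W_2$. Solving for $R$ shows that it is fractional linear,
\be
R(r)=\frac{\alpha r+\beta}{\gamma r+\delta},\qquad D=\alpha\delta-\beta\gamma\neq0 .
\ee

Eq. (\ref{cross}) is now an identity of rational functions, and at $r=U_1$ it gives $W_1=R(U_1)$. The first field value was arbitrary, so $W=R(U)$ throughout. Using
\be\label{diff}
R(r)-R(U)=\frac{D\,(r-U)}{(\gamma r+\delta)(\gamma U+\delta)}
\ee
in eq. (\ref{fun}) and separating variables, we obtain $f=D^2/[\lambda(\gamma r+\delta)]$ and $g=\lambda/[D(\gamma U+\delta)]$ for a constant $\lambda$. With $G=\epsilon\,d\phi^2$ and $\tG=\tilde\epsilon\,d\tphi^2$, this means
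\be\label{class}
\begin{gathered}
\tP(R(r))=\frac{\lambda\,P(r)}{(\gamma r+\delta)^3},\\
\tU=R(U),\qquad \tG=\frac{D}{\lambda}\,(\gamma U+\delta)\,G .
\end{gathered}
\ee

Conversely, suppose that eq. (\ref{class}) holds, now for any number of fields and any potential with $\gamma U+\delta\neq0$. Where $P$ and $\tP$ are positive, define $B(b)$ by $\tilde F(B)=R(F(b))$, with the orientation $dB/db>0$, and set $\tv=v\,db/dB$. This transformation is canonical. From $F'^2=4P$ and $\tilde F'^2=4\tP$ we find $\tv^2=\lambda(\gamma r+\delta)v^2/D^2$. Eq. (\ref{diff}) then gives
\be
\tilde C=\frac{\lambda}{D(\gamma U+\delta)}\,C ,
\ee
so the two models have the same orbits.

{\it If two Friedmann equations admit a point duality for one nonconstant potential, the duality has the form (\ref{class}) with $R$ fractional linear. The same map is then a duality for all potentials and any number of fields.}

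The first equation in (\ref{class}) is the transformation law of a binary cubic form. A polynomial $P$ of degree at most three goes to another such polynomial. Its three roots are moved by $R$, where a drop in degree counts as a root at infinity. The roots are $(0,1,\infty)$ for LQC and $(0,-1,\infty)$ for the brane. Any three distinct points of the real projective line can be moved to any other three. Hence the Friedmann equations point dual to LQC are exactly the cubics with three distinct real roots.

This explains why the RS model is singled out. General relativity has roots $(0,\infty,\infty)$ and is dual to neither theory. The Dvali-Gabadadze-Porrati braneworld \cite{dgp} has $P\propto(\sqrt{1+r}\mp1)^2$, which is not a polynomial. In the family $P=r(1+Ar^\nu)$ with $A,\nu\neq0$, which contains the Cardassian models \cite{card}, only $\nu=1$, and $\nu=2$ with $A<0$, qualify. Thus the relation between LQC and Cardassian scaling solutions that follows from Ref. \cite{cllm} has no counterpart among point dualities.

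There are six maps from the roots of LQC to those of the brane. Matching the low energy regimes requires $R(0)=0$, which leaves $R=r/(1-r)$ and $R=-r$. Only the first preserves positive densities. The duality of Sec. III is therefore the unique point duality that matches these regimes. It takes the LQC scaling solution in eq. (\ref{scal}) to $\tr=\csch^2k\phi$, as before, but with $\tU=(1-k^2)/(k^2+\sinh^2k\phi)$ and a redefined field. All other solutions of the $\sech^2$ potential are now mapped along with it.

The classification also contains a symmetry of LQC itself,
\be
r\to1-r,\qquad U\to1-U,\qquad G\to-G ,
\ee
which leaves $v(t)$ and $\phi(t)$ unchanged. Ref. \cite{singh} observed that an ordinary field imitates a phantom for $\rho>\rho_c/2$. This symmetry makes the imitation exact, with the phantom at density $\rho_c-\rho$.

\section{Duality of the quantum difference equations}

We now assume $U<1$ on all of $M$. In our units the volume in LQC has eigenstates $|n\rangle$ with $\hat v|n\rangle=n|n\rangle$, and $e^{ib}$ raises $n$ by one. We take $n=1,2,\dots$ and define
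\be
K_c=\hat v^{1/2}\cos b\;\hat v^{1/2},\qquad K_s=\hat v^{1/2}\sin b\;\hat v^{1/2}.
\ee
With $c_n=\sqrt{n(n+1)}$ these operators act as
\be\label{K}
\begin{aligned}
2K_c|n\rangle&=c_n|n+1\rangle+c_{n-1}|n-1\rangle,\\
2iK_s|n\rangle&=c_n|n+1\rangle-c_{n-1}|n-1\rangle .
\end{aligned}
\ee
Since $c_n^2+c_{n-1}^2=2n^2$, on finite combinations of the $|n\rangle$ we have
\be\label{cas}
K_c^2+K_s^2=\hat v^2,\qquad [\hat v,K_c]=iK_s .
\ee
These are relations of $su(1,1)$, an algebra whose use in LQC is well established \cite{su}.

The constraint of solvable LQC \cite{acs}, with a potential added, is
\be\label{Cq}
\hat C=-\Delta_G-K_s^2+U\hat v^2 .
\ee
It acts in $L^2(M,G)\otimes\ell^2$. As its domain ${\cal D}$ we take finite sums $\sum_n\psi_n(\phi)|n\rangle$ with smooth, compactly supported $\psi_n$. It connects $n$ only to $n$ and $n\pm2$, and the even values of $n$ form the usual lattice of LQC.

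By eq. (\ref{map}), $K_c$ should represent the volume of the brane, so we diagonalize it. Hyperbolic generators of $su(1,1)$ are known to be diagonalized by Meixner-Pollaczek polynomials \cite{kvj}. We need $\pi_m(s)=P_m^{(1)}(s;\pi/2)$, defined by $\pi_{-1}=0$, $\pi_0=1$ and
\be\label{rec}
2s\,\pi_m=(m+1)(\pi_{m+1}+\pi_{m-1}).
\ee
They satisfy (Ref. \cite{kls}, Sec. 9.7)
\be\label{orth}
\int_{-\infty}^\infty\pi_m\pi_{m'}\,\frac{2s\,ds}{\sinh\pi s}=(m+1)\,\delta_{mm'}
\ee
and
\begin{align}
2(m+1)\,\pi_m(s)={}&(1-is)\,\pi_m(s+i)\nonumber\\
&+(1+is)\,\pi_m(s-i).\label{mpd}
\end{align}
They are complete because the weight decays exponentially. Therefore the functions
\be
f_n(s)=n^{-1/2}e^{-\pi s/2}\,\pi_{n-1}(s)
\ee
form an orthonormal basis of $L^2(\mathbb R,d\mu)$, where
\be
d\mu=\frac{4s\,ds}{1-e^{-2\pi s}} .
\ee
The map $T|n\rangle=f_n$ is unitary.

Let $\hat B=i\partial_s$. Then $[\hat B,s]=i$, and on entire functions $e^{\pm\hat B}f(s)=f(s\pm i)$. Eq. (\ref{rec}) gives $2sf_n=c_nf_{n+1}+c_{n-1}f_{n-1}$, which agrees with the action of $K_c$ in eq. (\ref{K}). Under $s\to s\pm i$ the factor $e^{-\pi s/2}$ is multiplied by $\mp i$, so eq. (\ref{mpd}) becomes
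\be
\tfrac12\,[(s+i)f_n(s+i)+(s-i)f_n(s-i)]=nf_n(s).
\ee
These two results, and the commutator in eq. (\ref{cas}), show that
\be\label{qmap}
\begin{gathered}
TK_cT^{-1}=s,\qquad T\hat vT^{-1}=(\cosh\hat B)\,s,\\
TK_sT^{-1}=(\sinh\hat B)\,s\equiv L .
\end{gathered}
\ee
This is the operator form of eq. (\ref{map}), with $s$ in the role of $\tv$. The first relation in eq. (\ref{cas}) now gives
\be\label{mid}
T\hat CT^{-1}=-\Delta_G-(1-U)L^2+Us^2 .
\ee

It remains to transform the field space Laplacian. Let $\Omega^2=1-U$ and $\chi=\Omega^{1-d/2}=(1+\tU)^{(d-2)/4}$. Since $\tG=\Omega^2G$ and $\chi^2\Omega^{d-2}=1$, any function $u$ satisfies
\begin{align}
\Big(\Delta_{\tG}-\frac{\Delta_{\tG}\chi}{\chi}\Big)(\chi u)
&=\chi^{-1}\,\mathrm{div}_{\tG}\big(\chi^2\nabla_{\tG}u\big)\nonumber\\
&=\chi\,\Omega^{-2}\Delta_Gu .
\end{align}
The right side of eq. (\ref{mid}) therefore equals $\Omega^2\chi^{-1}\hat C_{\rm RS}\,\chi$, where
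\be\label{Crs}
\hat C_{\rm RS}=-\Delta_{\tG}+\frac{\Delta_{\tG}\chi}{\chi}-L^2+\tU s^2 .
\ee
This is a quantization of the RS constraint $\tilde C$. The term containing $\chi$ is a factor ordering term of order $\hbar^2$. It is independent of the volume, and vanishes for two fields or for a constant potential. The gravitational term is
\begin{align}
4L^2f={}&(s+i)(s+2i)f(s+2i)-2s^2f(s)\nonumber\\
&+(s-i)(s-2i)f(s-2i).
\end{align}
The operator $S=\Omega^{-d/2}T$ is unitary from $L^2(M,G)\otimes\ell^2$ onto $L^2(M,\tG)\otimes L^2(d\mu)$. We arrive at the quantum version of eq. (\ref{CC}):
\be\label{qdual}
S\,\hat C\,S^{-1}=\Omega\,\hat C_{\rm RS}\,\Omega\qquad\text{on }S{\cal D}.
\ee

Multiplication by $\Omega$ maps $S{\cal D}$ one-to-one onto itself, so $\hat C_{\rm RS}$ is symmetric on this domain. As usual in Dirac quantization, we regard a solution of the constraint as a linear functional $\Psi$ on ${\cal D}$ that annihilates $\hat C{\cal D}$. By eq. (\ref{qdual}), $\Psi$ is a solution if and only if $\Psi\circ S^{-1}\Omega$ annihilates $\hat C_{\rm RS}S{\cal D}$.

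{\it For any number of fields and any potential $V<\rho_c$, the LQC constraint (\ref{Cq}) is unitarily equivalent to the RS constraint (\ref{Crs}), up to the change of lapse in eq. (\ref{qdual}). Their solutions are in one-to-one correspondence.}

The polynomial $\pi_m$ has parity $(-1)^m$. The even lattice of LQC thus corresponds to the functions with $f(-s)=-e^{\pi s}f(s)$. These are determined by their values at $s>0$ and form the space $L^2(\mathbb R_+,2d\mu)$. On it the brane volume $|s|$ has the purely continuous spectrum $[0,\infty)$, while the LQC volume takes the values $2,4,6,\dots$. The discrete and the continuous volumes are two noncommuting operators on one Hilbert space.

Difference equations with imaginary shifts were obtained for the brane by Boyarsky, Neronov and Tkachev \cite{bnt}, who also pointed out their resemblance to the equations of LQC. Such equations need a choice of function space, because a solution can be multiplied by any function with the period of the shift. Here the duality supplies that choice, through $d\mu$ and $S{\cal D}$. We do not claim equivalence with other orderings or boundary conditions, including those of Ref. \cite{bnt}.

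\section{Summary}

We have shown that spatially flat LQC and RS cosmology with scalar matter are the same constrained system in different canonical variables. The duality of Ref. \cite{singh} relates the scaling solutions of one family of potentials. The duality found here keeps the same relation between the densities, and holds for every solution, any number of fields, and every brane potential above $-2\sigma$. It is the only point duality that matches the low energy regimes, and we have proved that the scale factor duality admits no such extension.

The result addresses three of the applications proposed in Ref. \cite{singh}. The LQC bounce regularizes the big bang of the brane, with at most two exceptional solutions for a single field. The Friedmann equations point dual to LQC are the cubics with three distinct real roots, which excludes general relativity and the Dvali-Gabadadze-Porrati model. The LQC difference equation provides a Dirac quantization of the brane with a continuous volume.

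We should be clear about the limits of the duality. It does not identify the two spacetimes, since it changes the scale factor and the proper time. We have not included spatial curvature, anisotropy or dark radiation, and in the quantum theory we treated only the integer volume lattices. A fluid with equation of state $w$ adds a term $mv^{1-w}$ to $C$, whose image in $\tilde C$ is $m(1+\tU)(\tv\cosh B)^{1-w}$. This is independent of $B$ only for $w=1$. The scaling solutions of Ref. \cite{singh} that contain a separate fluid are therefore not mapped to ordinary fluid models on the brane.

Finally, eq. (\ref{efold}) transfers the evolution of long wavelength perturbations, but not their amplitude at horizon exit. The duality therefore does not by itself determine the spectral index. Whether it can be extended to inhomogeneous modes, which on the brane couple to the bulk, remains open.

\end{document}
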